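\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathbf U}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}

\title{Complex critical exponents along all geodesics\\ in hierarchical Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleher and Lyubich computed the complex critical exponent of the Ising model on diamond-like hierarchical lattices along almost every geodesic of the low-temperature basin. They conjectured a formula for an arbitrary invariant measure on its boundary. We compute the exponent, as an upper limit, along \emph{every} geodesic, for all derivatives of the free energy, all branching numbers and both temperature basins. For every ergodic measure of positive entropy we show that it is a true limit, as conjectured. Without the entropy assumption the conjectured limit need not exist: for large branching numbers it fails at the physical critical point.
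\end{abstract}

\section{Introduction}

Since the work of Lee and Yang \cite{LY}, phase transitions have been studied through the singularities of the free energy at complex values of the parameters. On hierarchical lattices the singularities in temperature can be located exactly: they lie on the Julia set of the renormalization transformation \cite{DDI,DIL}. This paper is about their strength.

For the Ising model on the diamond-like lattice with branching number $b\ge2$, the free energy is (see \cite{BL})
\begin{equation}\label{free}
\F=-\frac J2-\frac T2\,F(t),\qquad F(t)=\sum_{n=0}^\infty\frac{g(f^nt)}{(2b)^n},\qquad t=\exp\Big(-\frac{2J}{bT}\Big).
\end{equation}
Here $J$ is the interaction constant, $T$ is the temperature, $f^n$ is the $n$th iterate of $f$, and
\[
f(t)=\frac{4t^b}{(1+t^b)^2},\qquad g(t)=\ln(1+t^b).
\]
The fixed points $0$ and $1$ of $f$ are superattracting. Their immediate basins $\Omega_0$ and $\Omega_1$ are the low- and high-temperature regions. Both are Jordan domains, and the critical point $t_c\in(0,1)$ of the model lies on both boundaries. We write $\Omega$ for either basin, and $q$ for the degree of $f$ on it. Thus $q=b$ for $\Omega_0$ and $q=2$ for $\Omega_1$.

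Let $B_\tau$ be the hyperbolic geodesic of $\Omega$ going from the fixed point to $\tau\in\partial\Omega$. For $t\in B_\tau$, let $l(t)$ be the Euclidean length of its part between $t$ and $\tau$. For $\tau$ in the Julia set $\J$ put
\[
\Lambda_n(\tau)=|(f^n)'(\tau)|,\qquad \overline\chi(\tau)=\limsup_{n\to\infty}\frac{\ln\Lambda_n(\tau)}n .
\]
We write $\chi(\tau)$ when the limit exists. If $\nu$ is an ergodic invariant probability measure, then $\chi(\tau)=\chi_\nu:=\int\ln|f'|\,d\nu$ for $\nu$-almost all $\tau$.

The main theorem of Bleher and Lyubich \cite{BL} says that for $b>2$ the second derivative of $\F$ has exponent $1-\ln2/\ln b$ along almost every geodesic of $\Omega_0$, with respect to harmonic measure. It is stated as a limit, while the proof (\cite[(6.1)]{BL}) gives an upper limit. In \cite[(8.1)]{BL} they conjecture that for a general measure $\nu$ and $\nu$-almost all $\tau$,
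\begin{equation}\label{conj}
\lim_{t\to\tau,\ t\in B_\tau}\frac{\ln|\F^{(m_\nu)}(t)|}{-\ln l(t)}=1-\Big\{\frac{\ln 2b}{\chi_\nu}\Big\},\qquad m_\nu=\Big[\frac{\ln2b}{\chi_\nu}\Big]+1,
\end{equation}
where $[\,\cdot\,]$ and $\{\cdot\}$ are the integer and fractional parts. They note that their method applies to periodic orbits. They also predict the exponent $1-\{\log_2b\}$ for harmonic measure on $\partial\Omega_1$, and ask about $b=2$ and about the whole Julia set.

Later Ishii \cite{Is} represented the free energy as the logarithmic potential of the measure of maximal entropy, and related the real critical exponent to the scaling of this measure. Qiao \cite{Q} computed the second-order exponent at almost every boundary point of one basin for a family of hierarchical Potts models. For the Cayley tree in a complex magnetic field, exponents at almost every point were expressed through local dimensions by Chio, He, Ji and Roeder \cite{CHJR}. We know of no earlier result on \eqref{conj} for general measures.

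We prove the following.

\begin{Theorem}\label{main}
Let $b\ge2$, $m\ge1$, and let $\Omega$ be $\Omega_0$ or $\Omega_1$.

{\rm(i)} For every $\tau\in\partial\Omega$,
\[
\limsup_{t\to\tau,\ t\in B_\tau}\frac{\ln^+|F^{(m)}(t)|}{-\ln l(t)}=\max\Big(0,\ m-\frac{\ln 2b}{\overline\chi(\tau)}\Big).
\]
If $m\overline\chi(\tau)<\ln2b$, then $F^{(m)}$ has a finite limit along $B_\tau$.

{\rm(ii)} If $\chi(\tau)$ exists and $m\chi(\tau)\ge\ln2b$, then
\begin{equation}\label{lim}
\frac{\ln|F^{(m)}(t)|}{-\ln l(t)}\longrightarrow m-\frac{\ln2b}{\chi(\tau)}
\end{equation}
as $t\to\tau$ along $B_\tau$ outside a set of finite hyperbolic length.

{\rm(iii)} Let $\nu$ be an ergodic measure on $\partial\Omega$ of positive entropy, with $m\chi_\nu\ge\ln2b$. Then for $\nu$-almost all $\tau$, \eqref{lim} holds with no exceptional set.
\end{Theorem}

The same statements hold for $\F$ (Remark \ref{phys}). So \eqref{conj} is true as an upper limit for every ergodic measure, and true as stated for every ergodic measure of positive entropy. For harmonic measure $\chi_\nu=\ln q$. Hence the exponent of \cite{BL} is a true limit, and the prediction for $\Omega_1$ is correct.

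The entropy assumption cannot be dropped.

\begin{Theorem}\label{counter}
There is $b_0$ with the following property. Let $b\ge b_0$, let $\nu$ be the unit mass at $t_c$, and let $m=m_\nu$. Then $F^{(m)}$ and $\F^{(m)}$ change sign infinitely many times as $t\uparrow t_c$. In particular, the limit \eqref{conj} along the geodesic $B_{t_c}=(0,t_c)$ of $\Omega_0$ does not exist.
\end{Theorem}

Log-periodic oscillations of critical amplitudes are well known, and are usually very small \cite{DIL,CG}. Theorem \ref{counter} says that here they exceed the mean amplitude. So for large $b$ the familiar formula for the low-temperature exponent at $t_c$ has to be read with an upper limit.

When $q^m=2b$, the exponent of $F^{(m)}$ for harmonic measure is zero. This covers the second derivative for $b=2$ in both basins, and the $d$th derivative in $\Omega_1$ for every lattice of integer dimension $d=1+\log_2b$. We find the growth rate in this case too.

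\begin{Theorem}\label{lil}
Let $q^m=2b$, and put $L(t)=-\ln l(t)$. There is a constant $\sigma>0$, given by \eqref{sigma}, such that for harmonic-almost all $\tau\in\partial\Omega$,
\[
\limsup_{t\to\tau,\ t\in B_\tau}\frac{\ln|F^{(m)}(t)|}{\sqrt{L(t)\ln\ln L(t)}}=m\sigma\sqrt{\frac2{\ln q}} .
\]
\end{Theorem}

Finally, every point of $\J$ has an exponent, including the points that lie on the boundary of no Fatou component. Let $\delta(z)=\dist(z,\J)$, and define the cones
\[
\Gamma_A(\tau)=\{z\notin\J:\ |z-\tau|\le A\delta(z)\}.
\]
Let $\mathfrak m$ be the measure of maximal entropy of $f$ on $\J$, and let $\underline d(\tau)$ be its lower local dimension, $\liminf_{r\to0}\ln\mathfrak m(D(\tau,r))/\ln r$. Here $D(\tau,r)$ is the open disk with centre $\tau$ and radius $r$.

\begin{Theorem}\label{global}
For all sufficiently large $A$, all $m\ge1$ and all $\tau\in\J$,
\[
\limsup_{z\to\tau,\ z\in\Gamma_A(\tau)}\frac{\ln^+|F^{(m)}(z)|}{-\ln|z-\tau|}=\max\big(0,\ m-\underline d(\tau)\big),
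\qquad \underline d(\tau)=\frac{\ln2b}{\overline\chi(\tau)} .
\]
\end{Theorem}

The paper is organized as follows.

In \S2 we put the two basins on the same footing and record the distortion estimates.

In \S3 we show that $F'$ cannot be continued to any point of $\J$ from any Fatou component.

The key estimate is in \S4. As in \cite{BL}, we iterate the functional equation for $F$. The new point is to work modulo polynomials. The rescalings of $F$, at all points and all scales, then form a compact family, and by \S3 no limit is trivial. This gives a lower bound for every derivative, with no averaging.

In \S5 we deduce Theorems \ref{main} and \ref{global}, and in \S6 we treat harmonic measure and prove Theorem \ref{lil}.

In \S7 we prove Theorem \ref{counter}. We also show that, for every $b$, the limit fails along a topologically generic geodesic.

In \S8 we say what remains open.

\section{Dynamics of the map $f$}

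We denote by $\U$ the open unit disk. The letters $C,c$ stand for positive constants, and $x\asymp y$ means $cy\le x\le Cy$. Until \S7 the constants may depend on $b$ and $m$.

The critical points of $f$ are $0$, $\infty$ and the roots of $t^{2b}=1$. The roots of $t^b=1$ are mapped to $1$. The roots of $t^b=-1$ are mapped to $\infty$, with local degree $2$, and then to $0$. So $f$ is hyperbolic, $\J$ is a nowhere dense compact subset of $\C$, and every Fatou component is eventually mapped onto $\Omega_0$ or $\Omega_1$ (see \cite[\S2]{BL}).

The substitution $t=e^{-2y/b}$ turns $f|(0,1)$ into
\begin{equation}\label{R}
R(y)=b\ln\cosh y,\qquad y>0.
\end{equation}
This function is strictly convex, and $R(y)/y$ increases from $0$ to $b$. So it has a unique fixed point $y_c>0$, corresponding to $t_c$. We have $f(t)<t$ on $(0,t_c)\subset\Omega_0$ and $f(t)>t$ on $(t_c,1)\subset\Omega_1$. The multiplier satisfies
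\begin{equation}\label{lambda}
1<\lambda:=f'(t_c)=b\tanh y_c=\frac{y_c\tanh y_c}{\ln\cosh y_c}<2 .
\end{equation}
Indeed, $2\ln\cosh y-y\tanh y$ vanishes at $0$ and has derivative $(\sinh y\cosh y-y)/\cosh^2y>0$.

With each basin we associate two domains $V,W$ and conformal maps $\xi_V:V\to\U$, $\xi_W:W\to\U$ such that
\begin{equation}\label{model}
\xi_W\circ f=\xi_V^{\,q}\quad\text{on }V .
\end{equation}
For $\Omega_0$ we take $V=\U$ and $W=\C\setminus[1,\infty)$. Here $\xi_V$ is the identity, and $\xi_W$ is the inverse of the Koebe map $s\mapsto4s/(1+s)^2$. For $\Omega_1$ we write $t=e^{-x}$ and take
\[
V=\{|\arg t|<\pi/b\},\quad W=\C\setminus(-\infty,0],\quad \xi_V=\tanh\frac{bx}4,\quad \xi_W=\tanh\frac x4 .
\]
In this coordinate $f$ is $x\mapsto2\ln\cosh(bx/2)$, and \eqref{model} is the identity $(\cosh 2v-1)/(\cosh 2v+1)=\tanh^2v$.

Thus $f:V\to W$ is the quotient by the cyclic group generated by a map $\iota$. We have $\iota(t)=e^{2\pi i/b}t$ for $\Omega_0$ and $\iota(t)=1/t$ for $\Omega_1$. In both cases the principal branch of $g$ is holomorphic in $V$. Put
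\[
V_r=\{|\xi_V|<r\},\qquad W_r=\{|\xi_W|<r^q\}.
\]

The next lemma is \cite[Lemma 2.1]{BL} in the case of $\Omega_0$. We need the explicit domains later.

\begin{Lemma}\label{pl}
For $r<1$ close to $1$ we have $\cl V_r\subset W_r$. The filled Julia set of the polynomial-like map $f:V_r\to W_r$ is $\cl\Omega$, and $\Omega$ is a Jordan domain. There is a quasiconformal homeomorphism $\psi$, defined near $\cl\Omega$ and mapping $\Omega$ conformally onto $\U$, such that $\psi\circ f=\psi^q$ near $\cl\Omega$.
\end{Lemma}

\begin{proof}
For $\Omega_0$ and $r>t_c$, the inclusion follows from $|f(t)|\ge f(r)>r$ on the circle $|t|=r$. For $\Omega_1$, a point $x=x_1+ix_2$ of $\cl V_r$ has $|x_1|\le2\operatorname{artanh}r$ and $|x_2|\le\pi/2$. Hence
\[
1-\Big|\tanh\frac x4\Big|^2=\frac{2\cos(x_2/2)}{\cosh(x_1/2)+\cos(x_2/2)}\ge c\sqrt{1-r}.
\]
For $r$ close to $1$ this exceeds $1-r^4$, so the point lies in $W_r$.

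By the straightening theorem \cite{DH}, a polynomial-like map is conjugate near its filled Julia set to a polynomial of the same degree. The conjugacy is quasiconformal, and conformal in the interior of that set. Our map has degree $q$ and a fixed critical point of multiplicity $q-1$, so the polynomial can be taken to be $z^q$. The filled Julia set is therefore a closed Jordan domain. Its interior is attracted to the fixed point. Orbits on its boundary converge neither to $0$ nor to $1$, so the boundary lies in $\J$. Hence the interior is $\Omega$.
\end{proof}

Hyperbolicity gives $\kappa>1$ such that, for $\tau\in\J$ and $0\le k\le n$,
\begin{equation}\label{exp}
\Lambda_n(\tau)\ge c\,\kappa^{n-k}\Lambda_k(\tau),\qquad \Lambda_{n+1}(\tau)\asymp\Lambda_n(\tau).
\end{equation}
Fix $r_0>0$ so small that the closed $r_0$-neighbourhood $\mathcal N$ of $\J$ contains no critical point. Then $\mathcal N$ contains no critical value of any iterate. So the branch $\varphi_{\tau,n}$ of $f^{-n}$ taking $f^n\tau$ to $\tau$ is univalent on $D(f^n\tau,r_0)$. By Koebe's theorem, $f^n$ maps $D(\tau,r_0/4\Lambda_n(\tau))$ univalently into $\mathcal N$.

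By \eqref{exp} we can fix $\rho>0$ such that
\[
D(\tau,\rho/\Lambda_n(\tau))\subset D(\tau,r_0/8\Lambda_k(\tau))\qquad(k\le n).
\]
Since $g'$ is holomorphic near $\mathcal N$, Cauchy's estimates give
\begin{equation}\label{cauchy}
|(g\circ f^k)^{(j)}|\le C_j\Lambda_k(\tau)^j\quad\text{on }D(\tau,\rho/\Lambda_n(\tau)),\qquad k\le n,\ j\ge1 .
\end{equation}

\section{Analytic properties of $F'$}

Recall from \cite[Lemma 3.2]{BL} that the series $F'=\sum(2b)^{-n}(g\circ f^n)'$ defines a single-valued holomorphic function on $\C\setminus\J$. The poles of consecutive terms cancel, because $dg$ has residue $1$ at the roots of $t^b=-1$ and residue $-b$ at $\infty$. We have
\begin{equation}\label{fe}
F'=g'+\frac1{2b}(F'\circ f)\,f' .
\end{equation}
On $\Omega$ the series \eqref{free} converges uniformly, $F$ is bounded, and $F\circ f=2b(F-g)$.

The following lemma excludes even one-sided continuation. For $\Omega_0$ this is the second part of \cite[Lemma 3.2]{BL}. We give a different proof, which also covers the other components.

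\begin{Lemma}\label{natural}
Let $D\subset\C$ be a domain that meets $\J$. No function holomorphic in $D$ coincides with $F'$ on a non-empty open subset of $D\setminus\J$.
\end{Lemma}

\begin{proof}
Call $\tau\in\partial\Omega$ \emph{regular} if $F'|\Omega$ continues holomorphically to a neighbourhood of $\tau$.

Suppose the lemma is false. Then the two functions agree on a component of $D\setminus\J$, and this component has a boundary point $\tau\in D\cap\J$. Some iterate $f^j$ maps the component into $\Omega_0$ or $\Omega_1$, and $f^j$ is univalent near $\tau$. By \eqref{fe} we obtain a function holomorphic near $f^j\tau\in\partial\Omega$ which agrees with $F'$ on an open subset of $\Omega$ accumulating at $f^j\tau$. As $\Omega$ is a Jordan domain, $f^j\tau$ is regular. So it suffices to show that neither basin has regular points.

The set of regular points is open in $\partial\Omega$, and it is forward invariant by \eqref{fe} and Lemma \ref{pl}. If it is non-empty, it is therefore all of $\partial\Omega$. The local continuations then glue together, and $F|\Omega$ extends to a neighbourhood of $\cl\Omega$.

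Consider the domains $W^0=W_r$ and $W^{n+1}=V\cap f^{-1}(W^n)$. They are Jordan domains shrinking to $\cl\Omega$, so $F|\Omega$ extends to one of them. If it extends to $W^{n+1}$, then $2b(F-g)$ is holomorphic there. This function is $\iota$-invariant, since it equals $F\circ f$ on $\Omega$. So it descends under $f$ to an extension of $F|\Omega$ to $W^n$. By induction $F|\Omega$ extends to $W_r$. Letting $r\to1$, we get a function $\widetilde F$ holomorphic in $W$, with
\begin{equation}\label{fet}
\widetilde F\circ f=2b(\widetilde F-g)\quad\text{on }V .
\end{equation}

\emph{The case $\Omega=\Omega_0$.} The functions $\widetilde F$ and $\widetilde F\circ\iota$ agree near $0$. They are defined outside two disjoint rays, and the complement of the union of these rays is connected. So $\widetilde F$ is entire, and it satisfies \eqref{fe} identically. As $t\to\infty$, the functions $f$, $f'$ and $g'$ tend to $0$. Hence $\widetilde F'(t)\to0$, and $\widetilde F'\equiv0$ by Liouville's theorem. Then \eqref{fe} gives $g'\equiv0$, a contradiction.

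\emph{The case $\Omega=\Omega_1$.} Let $t=e^{i\theta}$ with $\theta\uparrow\pi/b$. Then $w=f(t)=\cos^{-2}(b\theta/2)$ tends to $+\infty$, and $g(t)=-\frac12\ln w+O(1)$. Also $\widetilde F(t)$ stays bounded, because $e^{i\pi/b}\in W$. By \eqref{fet}, $\widetilde F(w)=O(\ln w)$ as $w\to+\infty$. Since $\widetilde F-g$ is invariant under $t\mapsto1/t$, it follows that $\widetilde F(t)=O(\ln(1/t))$ as $t\downarrow0$.

Now let $0<t<t_c$. Iterating \eqref{fet},
\[
\widetilde F(t)=\sum_{k<n}(2b)^{-k}g(f^kt)+(2b)^{-n}\widetilde F(f^nt).
\]
We have $f^nt\to0$ and $f^nt\ge t^{b^n}$, so the last term is $O(2^{-n})$. Thus $\widetilde F=F$ on $(0,t_c)$. This makes $t_c$ a regular point of $\partial\Omega_0$, contrary to the first case.
\end{proof}

\section{Estimates for $F^{(m)}$ at every scale}

Fix $A>0$. Call a triple $(\tau,n,z)$ \emph{admissible} if $\tau\in\J$, $n\ge0$, and
\[
|z-\tau|\le\frac{\rho}{5\Lambda_n(\tau)},\qquad \delta(z)\ge\frac1{A\Lambda_n(\tau)} .
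\]
Then $\delta(z)\asymp|z-\tau|\asymp1/\Lambda_n(\tau)$. Let $Z_m$ be the zero set of $F^{(m)}$ in $\C\setminus\J$, and put
\[
w_n=w_n(\tau)=\frac{\Lambda_n(\tau)^m}{(2b)^n}.
\]

\begin{Proposition}\label{key}
For each $m\ge1$ and $A$ there are $C,c,N$ such that, for all admissible triples:

{\rm(a)} $|F^{(m)}(z)|\le C(w_0+\dots+w_n)$;

{\rm(b)} $F^{(m)}$ has at most $N$ zeros in $D(z,\delta(z)/2)$;

{\rm(c)} $|F^{(m)}(z)|\ge c\,w_n\min\big(1,\ \dist(z,Z_m)/\delta(z)\big)^N$.
\end{Proposition}

\begin{proof}
Write $\delta=\delta(z)$. Since $\delta\le|z-\tau|$, we have $D(z,4\delta)\subset D(\tau,\rho/\Lambda_n)$. Consider
\[
h(\zeta)=f^n(z+\delta\zeta)\quad(|\zeta|<4),\qquad u(\zeta)=(2b)^nF(z+\delta\zeta)\quad(|\zeta|<1).
\]
The branches of $F$ and $g$ do not matter, as only derivatives will be used.

The map $h$ is univalent, with values in $\mathcal N$, and $|h'(0)|\asymp\delta\Lambda_n\asymp1$ by Koebe's distortion theorem. So the maps $h$ form a precompact family with univalent limits. Each $h$ maps $\U$ into $\C\setminus\J$ and some point of $\partial\U$ into $\J$. The limits have the same two properties, the first by Hurwitz's theorem. It follows that the functions $(F\circ h)'$ form a precompact family in $\U$.

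Iterating \eqref{fe}, we get $u'=(F\circ h)'+E'$, where
\[
E(\zeta)=\sum_{k<n}(2b)^{n-k}g\big(f^k(z+\delta\zeta)\big)
\]
is holomorphic in the larger disk $D(0,4)$. There, by \eqref{cauchy},
\begin{equation}\label{E}
|E^{(j)}|\le C_j\sum_{k<n}(2b)^{n-k}(\delta\Lambda_k)^j,\qquad j\ge1 .
\end{equation}
Since $F^{(m)}(z)=(2b)^{-n}\delta^{-m}u^{(m)}(0)$, this proves (a).

Fix an integer $M$ with $\kappa^{M-1}>2b$. We claim:
\begin{quote}
$(*)$ The functions $u^{(M)}$ form a precompact family in $\U$, and none of their limits is a polynomial.
\end{quote}
By \eqref{exp} and \eqref{E}, $|E^{(M)}|\le C\sum_{k<n}(2b\kappa^{-M})^{n-k}\le C$ in $D(0,4)$. This gives precompactness. Along a subsequence both $h$ and $E^{(M)}$ converge in $D(0,4)$, say $h\to h_\infty$. If the limit of $u^{(M)}$ were a polynomial, then $(F\circ h_\infty)^{(M)}$ would extend from $\U$ to $D(0,4)$. Then $F'$ would extend from $h_\infty(\U)$ to the domain $h_\infty(D(0,4))$, which meets $\J$. This contradicts Lemma \ref{natural} and proves $(*)$.

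Suppose now that no constants satisfy (b) and (c). Choose a sequence of triples whose $j$th member violates (b) or (c) with $N=j$ and $c=1/j$. Write $u=P+v$, where $P$ is the Taylor polynomial of $u$ at $0$ of degree $M-1$. By $(*)$ we may assume that $v$ converges to a function which is not a polynomial. Put
\[
U=\frac{u^{(m)}}{1+\|P^{(m)}\|},
\]
using any norm on the polynomials of degree less than $M$.

Along a further subsequence, $U$ converges to a function $U_\infty\not\equiv0$. Indeed, if $\|P^{(m)}\|$ stays bounded, the limit is not a polynomial. If $\|P^{(m)}\|\to\infty$, the limit is a polynomial of norm one.

Choose $r\in(1/2,1)$ such that $U_\infty$ has no zero on the circle $|\zeta|=r$. Far along the subsequence, $|U|$ is bounded below on this circle, and $U$ has a fixed number $k$ of zeros $\zeta_1,\dots,\zeta_k$ inside it. The minimum principle, applied to $U(\zeta)/\prod(\zeta-\zeta_i)$, gives
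\[
|u^{(m)}(0)|\ge|U(0)|\ge c'\prod_{i=1}^k|\zeta_i|\ge c'\min\big(1,\dist(z,Z_m)/\delta\big)^k,
\]
with $c'>0$ independent of $j$. As $(2b)^{-n}\delta^{-m}\asymp w_n$, both (b) and (c) hold with fixed constants along the subsequence. This is a contradiction.
\end{proof}

\begin{Remark}\label{phys}
Near a point of $\partial\Omega$ we have $\F=\text{const}+aF$, where $a(t)=J/(b\ln t)$ is holomorphic and non-zero for any branch of the logarithm. Proposition \ref{key} remains true for $\F$, for $z\in\Omega$ near that point and $n$ large.

Indeed, (a) follows from Leibniz's rule, since $F$ is bounded in $\Omega$. By \eqref{E} and the choice of $M$, we have $u^{(j)}=O(\delta^{j+1-M})$ for $0\le j<M$, locally uniformly in $\U$. Therefore
\[
\big(a(z+\delta\zeta)u(\zeta)\big)^{(M)}=a(z)u^{(M)}(\zeta)+O(\delta).
\]
So $(*)$ holds for the rescalings of $\F$ along sequences with $n\to\infty$, and (b) and (c) follow as before. The proofs of Theorems \ref{main} and \ref{lil} use only Proposition \ref{key} for large $n$. Hence both theorems hold for $\F$.
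\end{Remark}

\section{Asymptotics of $F^{(m)}$ along geodesics}

Parametrize $B_\tau$ by $\gamma_\tau(s)=\psi^{-1}(e^{-s}\psi(\tau))$. Then $f(\gamma_\tau(s))=\gamma_{f\tau}(qs)$.

By Koebe's theorem there is $r_1\in(0,r_0/2)$ such that
\[
\varphi_{\tau,n}\big(D(f^n\tau,r_1)\big)\subset D(\tau,\rho/10\Lambda_n(\tau))
\]
for all $\tau\in\J$ and all $n$. Choose $s_0>0$ such that $\gamma_\tau([0,s_0])\subset D(\tau,r_1)$ for all $\tau\in\partial\Omega$. Cut the end of $B_\tau$ into the arcs
\[
I_n(\tau)=\gamma_\tau\big((s_0q^{-n-1},\,s_0q^{-n}]\big),\qquad n\ge0 .
\]
Their hyperbolic lengths are $\asymp1$.

By uniqueness of path lifting, $I_n(\tau)=\varphi_{\tau,n}(I_0(f^n\tau))$. The arcs $I_0(\cdot)$ have bounded length and lie in a fixed compact subset of $\Omega$. So Koebe's theorem shows that $I_n(\tau)$ has Euclidean length at most $C/\Lambda_n$ and distance at least $c/\Lambda_n$ from $\J$. Summing the lengths with the help of \eqref{exp}, we obtain
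\begin{equation}\label{geom}
\delta(t)\asymp|t-\tau|\asymp l(t)\asymp1/\Lambda_n(\tau),\qquad t\in I_n(\tau).
\end{equation}
In particular, all triples $(\tau,n,t)$ with $t\in I_n(\tau)$ are admissible, for one value of $A$.

By an \emph{arc of generation $n$} we mean the $\psi$-preimage of an arc $\{e^{2\pi i\theta}:kq^{-n}\le\theta<(k+1)q^{-n}\}$. We denote by $\Delta_n(\tau)$ the one containing $\tau$.

\begin{Lemma}\label{box}
There is $N'$ such that each arc $\Delta$ of generation $n$ has an associated set $Z(\Delta)\subset\Omega$ of at most $N'$ points, with the following property. Let $\tau\in\Delta$, $t\in I_n(\tau)$ and $0<\eta\le1/10$. If the hyperbolic distance from $t$ to $Z(\Delta)$ is at least $\eta$, then
\[
|F^{(m)}(t)|\ge c\,\eta^Nw_n(\tau).
\]
\end{Lemma}

\begin{proof}
The set $X=\bigcup_{\tau\in\Delta}I_n(\tau)$ has bounded hyperbolic diameter, as one sees in the coordinate $\psi$. Let $Z(\Delta)$ consist of the zeros of $F^{(m)}$ within hyperbolic distance $1/10$ of $X$.

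The hyperbolic density of $\Omega$ lies between $1/(2\delta)$ and $2/\delta$. So the hyperbolic disk of radius $1/5$ about $z$ lies in $D(z,\delta(z)/2)$. A bounded number of such disks, centred in $X$, cover $Z(\Delta)$. Proposition \ref{key}(b) now bounds its cardinality.

A point $t$ as in the statement is at hyperbolic distance at least $\eta$ from all zeros in $\Omega$. Hence $\dist(t,Z_m)\ge c\eta\delta(t)$, and Proposition \ref{key}(c) applies.
\end{proof}

The part of $I_n(\tau)$ excluded in Lemma \ref{box} has hyperbolic length at most $2N'\eta$. For a small fixed $\eta$ it is not the whole arc. Hence, for all $\tau\in\partial\Omega$ and all $n$,
\begin{equation}\label{two}
c\,w_n(\tau)\le\sup_{I_n(\tau)}|F^{(m)}|\le C\sum_{k\le n}w_k(\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{geom}, $-\ln l(t)=\ln\Lambda_n+O(1)$ on $I_n(\tau)$, and $\ln\Lambda_n\asymp n$ for large $n$. Also
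\[
\limsup_{n\to\infty}\frac{\ln w_n}{\ln\Lambda_n}=m-\frac{\ln2b}{\overline\chi(\tau)}=:\alpha .
\]
So the left inequality in \eqref{two} gives the required lower bound. If $\alpha'>\max(0,\alpha)$, then $w_k\le C\Lambda_k^{\alpha'}$ for all $k$, with $C$ depending on $\tau$ and $\alpha'$. By \eqref{exp}, $\sum_{k\le n}w_k\le C\Lambda_n^{\alpha'}$. This gives the upper bound.

If $m\overline\chi(\tau)<\ln2b$, then $\sum w_k<\infty$. Applying Proposition \ref{key}(a) to $F^{(m+1)}$, we get
\[
\sum_n\int_{I_n(\tau)}|F^{(m+1)}(t)|\,|dt|\le C\sum_n\sum_{k\le n}w_k\frac{\Lambda_k}{\Lambda_n}\le C\sum_kw_k<\infty .
\]
So $F^{(m)}$ has a finite limit along $B_\tau$.

(ii) Since $m\chi(\tau)-\ln2b\ge0$, both $\ln w_n$ and $\ln\sum_{k\le n}w_k$ are equal to $n(m\chi(\tau)-\ln2b)+o(n)$. On $I_n(\tau)$ we have $-\ln l(t)=n\chi(\tau)+o(n)$. Now use \eqref{two} for the upper bound, and Lemma \ref{box} with $\eta=(n+4)^{-2}$ for the lower bound. The excluded sets have summable hyperbolic lengths.

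(iii) Let $h_\nu>0$ be the entropy. Fix $\gamma>0$ and put $j=j(n)=\lceil\gamma n\rceil$. Call $\tau$ \emph{bad at level $n$} if $I_n(\tau)$ passes within hyperbolic distance $q^{-j}$ of a point $z\in Z(\Delta_n(\tau))$. In that case, for large $n$, the arguments of $\psi(\tau)$ and $\psi(z)$ differ by at most $Cq^{-n-j}$. So the bad points of an arc of generation $n$ are covered by a bounded number of arcs of generation $n+j$.

Choose $\varepsilon>0$ with $2\varepsilon<\gamma(h_\nu-\varepsilon)$. By the Shannon--McMillan--Breiman theorem, the sets
\[
S_k=\{\tau:\ e^{-n(h_\nu+\varepsilon)}\le\nu(\Delta_n(\tau))\le e^{-n(h_\nu-\varepsilon)}\ \text{ for all }n\ge k\}
\]
increase to a set of full measure. For $n\ge k$, at most $e^{n(h_\nu+\varepsilon)}$ arcs of generation $n$ meet $S_k$. Each arc of generation $n+j$ that meets $S_k$ has measure at most $e^{-(n+j)(h_\nu-\varepsilon)}$. Therefore
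\[
\nu\{\tau\in S_k:\ \tau\text{ is bad at level }n\}\le C\exp\big(n(2\varepsilon-\gamma(h_\nu-\varepsilon))\big).
\]
These bounds are summable. By the Borel--Cantelli lemma, almost every $\tau$ is bad at only finitely many levels. For such $\tau$ and all large $n$, Lemma \ref{box} gives
\[
|F^{(m)}|\ge c\,q^{-N\gamma n}w_n\quad\text{on the whole of }I_n(\tau).
\]
Let $\gamma\to0$ along a sequence, and conclude as in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $z\in\Gamma_A(\tau)$ be close to $\tau$, and let $n$ be the largest integer with $|z-\tau|\le\rho/5\Lambda_n$. By \eqref{exp}, the triple $(\tau,n,z)$ is admissible, with a constant depending only on $A$. The upper bound follows from Proposition \ref{key}(a) as above.

Since $\J$ is compact and nowhere dense, each disk of radius $r_1$ centred on $\J$ contains a disk of fixed radius disjoint from $\J$. Pulling back by $\varphi_{\tau,n}$, we find points $z_n$ with $|z_n-\tau|\le\rho/10\Lambda_n$ and $\delta(z_n)\ge c/\Lambda_n$. All points of $D(z_n,\delta(z_n)/4)$ give admissible triples. They lie in one cone $\Gamma_A(\tau)$, with $A$ independent of $\tau$, $n$ and $m$. By Proposition \ref{key}(b), one of them is at distance at least $c\delta(z_n)$ from $Z_m$. At this point $|F^{(m)}|\ge cw_n$, by (c). This gives the lower bound.

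Finally, $\mathfrak m$ has support $\J$, and $\mathfrak m(fX)=2b\,\mathfrak m(X)$ whenever $f$ is injective on $X$ \cite{FLM,L}. So the set $\varphi_{\tau,n}(D(f^n\tau,r_1))$ has measure $\asymp(2b)^{-n}$. It lies between two disks about $\tau$ of radii $\asymp1/\Lambda_n$. Hence $\underline d(\tau)=\ln2b/\overline\chi(\tau)$.
\end{proof}

\section{Harmonic measure and the resonant case}

Let $\mu$ be the harmonic measure of $\Omega$ seen from its fixed point. The map $\psi$ takes it to Lebesgue measure, so $\mu$ is ergodic and has entropy $\ln q$.

As in \cite[\S4]{BL}, one finds $\chi_\mu$ by the mean value property. The function $\ln|f'|-(q-1)\ln|\psi|$ is harmonic in $\Omega$, continuous in $\cl\Omega$, and equal to $\ln q$ at the fixed point. Hence $\chi_\mu=\ln q$.

Theorem \ref{main}(iii) now gives the following true limits along $\mu$-almost all geodesics. In $\Omega_0$, the exponent of $F''$ is $1-\ln2/\ln b$ for every $b\ge2$. In $\Omega_1$, the exponent of the derivative of order $[\log_2b]+2$ is $1-\{\log_2b\}$. For $b=2$, in either basin, $F''$ has exponent $0$ and $F'''$ has exponent $1$.

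\begin{proof}[Proof of Theorem \ref{lil}]
Put $\phi=\ln|f'|-\ln q$ and $S_n=\sum_{k<n}\phi\circ f^k$ on $\partial\Omega$. The function $\phi\circ\psi^{-1}$ has mean zero on the circle. It is H\"older continuous, because $\psi$ is quasiconformal.

We use the following standard facts about such functions and the map $z^q$ (see \cite{PUZ,PU}). The limit
\begin{equation}\label{sigma}
\sigma^2=\lim_{n\to\infty}\frac1n\int S_n^2\,d\mu
\end{equation}
exists. It vanishes only if $\phi=v\circ f-v$ for a continuous function $v$. If $\sigma>0$, then $\limsup S_n/\sqrt{2n\ln\ln n}=\sigma$ almost everywhere.

By \eqref{lambda}, $\phi(t_c)=\ln(\lambda/q)\ne0$ at the fixed point $t_c$. So $\sigma>0$. Since $q^m=2b$, we have $\ln w_n=mS_n$, and \eqref{two} becomes
\[
mS_n-C\le\sup_{I_n(\tau)}\ln|F^{(m)}|\le m\max_{k\le n}S_k+\ln(n+1)+C .
\]
After division by $\sqrt{2n\ln\ln n}$, both sides have upper limit $m\sigma$ almost everywhere. It remains to note that $L(t)=(1+o(1))\,n\ln q$ on $I_n(\tau)$ for almost every $\tau$.
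\end{proof}

\section{The limit need not exist}

In this section $b\to\infty$, and the constants are absolute until the proof of Theorem \ref{counter} is complete.

The idea is as follows. In a linearizing coordinate at $t_c$, a suitable translate of $F$ tends to a fixed function which is not entire. The order $m_\nu$ tends to infinity with $b$. If the singular part of the $m_\nu$th derivative had constant sign, the limit would be entire, by the next lemma.

\begin{Lemma}\label{convex}
Let $c_0>0$ and $m_j\to\infty$. Let $u_j$ be smooth real functions on $[-c_0m_j,c_0m_j]$ with $|u_j|\le2$ and $u_j^{(m_j)}\ge0$. If $u_j$ converges pointwise on $\mathbf R$, then the limit is the restriction of an entire function.
\end{Lemma}

\begin{proof}
Drop the index $j$, and put $v(x)=u(c_0mx)$ on $[-1,1]$. Let $P_m$ be the Legendre polynomial, so that $|P_m|\le1$ on $[-1,1]$. Integration by parts and Rodrigues' formula give
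\[
\int_{-1}^1v^{(m)}(x)(1-x^2)^m\,dx=2^mm!\int_{-1}^1vP_m\,dx\le4\cdot2^mm! .
\]
Since $v^{(m)}\ge0$, the integral of $|v^{(m)}|$ over $[-1/4,1/4]$ is at most $4(32/15)^mm!$. So on this interval $v$ differs from its Taylor polynomial of degree $m-1$ at $0$ by at most
\[
\frac{(1/4)^{m-1}}{(m-1)!}\cdot4\Big(\frac{32}{15}\Big)^mm!=16m\Big(\frac8{15}\Big)^m\longrightarrow0 .
\]
Thus there are polynomials $Q$ of degree less than $m$ with $Q-u\to0$ uniformly on $[-c_0m/4,c_0m/4]$. For large $m$, $|Q|\le3$ there. Bernstein's inequality gives, for $z\in\C$ and $w=4z/(c_0m)$,
\[
|Q(z)|\le3\big(|w|+\sqrt{1+|w|^2}\big)^m\le3e^{m|w|}=3e^{4|z|/c_0}.
\]
By Montel's theorem, a subsequence of these polynomials converges to an entire function.
\end{proof}

We work in the coordinate $y$ of \eqref{R}. Since $\ln\cosh y=\frac12y^2(1+O(y^2))$,
\[
y_c=\frac2b\big(1+O(b^{-2})\big),\qquad \lambda=2+O(b^{-2}).
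\]
Put
\[
L=-\ln y_c,\qquad p=\frac{\ln2b}{\ln\lambda},\qquad m=[p]+1,\qquad \beta=\frac{2b}{\lambda^m}<1 .
\]
Then $L=\ln b+O(1)$, $m/L\to1/\ln2$ and $(2/\lambda)^m=1+O(m/b^2)$.

For large $b$ the number $p$ is not an integer. Otherwise \eqref{lambda} would give $0<2^p-2b=O(b^{-1}\ln b)$, which is impossible. Also $2b<\lambda^m<2^m\le5b$, so $2b\le2^m-2$. Hence, for large $b$,
\begin{equation}\label{gap}
\beta=\frac{2b}{2^m}\Big(\frac2\lambda\Big)^m\le\Big(1-\frac2{5b}\Big)\big(1+O(m/b^2)\big)\le1-\frac1{5b}.
\end{equation}

Let $\Psi$ be the linearizing function of $R$ at $y_c$:
\[
\Psi(s)=\lim_{n\to\infty}R^n\big(y_ce^{s/\lambda^n}\big),\qquad \Psi(\lambda s)=R(\Psi(s)),\qquad \Psi(0)=\Psi'(0)=y_c .
\]
It is holomorphic near $0$. The functional equation extends it to an increasing analytic diffeomorphism of $[0,\infty)$ onto $[y_c,\infty)$.

\begin{Lemma}\label{psi}
For large $b$, the function $\Psi$ is holomorphic in the disk $|s|<3L/2$. In this disk $\Psi(s)=\exp(s-L+o(1))$, uniformly as $b\to\infty$.
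\end{Lemma}

\begin{proof}
In the coordinate $v=\ln(y/y_c)$, the map $R$ becomes
\[
\widehat R(v)=2v+\theta(y_ce^v)-\theta(y_c),\qquad \theta(y)=\ln\frac{2\ln\cosh y}{y^2}=O(y^2).
\]
For $|v|\le0.8L$ we have $|y_ce^v|\le e^{-0.2L}$, and so $|\widehat R(v)-\lambda v|\le\epsilon:=Ce^{-0.4L}$. The function $\widehat R(v)-\lambda v$ has a double zero at $0$. By Schwarz's lemma, $|\widehat R(v)-\lambda v|\le\epsilon|v|^2$ in this disk.

Let $|s|<3L/2$ and fix $n$. Put $s_k=\lambda^{k-n}s$ and $v_k=\widehat R^k(s_0)$. For $k<n$ we have $|s_k|\le0.76L$, and $\sum_{k<n}|s_k|\le2L$. As long as $|v_k|\le1.01|s_k|$, we have
\[
\frac{v_{k+1}}{s_{k+1}}=\frac{v_k}{s_k}\big(1+O(\epsilon|s_k|)\big).
\]
By induction, $v_k/s_k=1+O(\epsilon L)$ for all $k\le n$. Thus $v_n=s+O(\epsilon L^2)=s+o(1)$, uniformly in $n$. Let $n\to\infty$ and apply Vitali's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
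For $s>0$ put $t(s)=\exp(-2\Psi(s)/b)\in(0,t_c)$, and let
\[
H(s)=F(t(s)),\qquad G(s)=g(t(s))=\ln\big(1+e^{-2\Psi(s)}\big).
\]
Then $H(s)=G(s)+H(\lambda s)/2b$, and hence $H^{(m)}(\lambda s)=\beta\big(H^{(m)}(s)-G^{(m)}(s)\big)$. It follows that the function
\begin{equation}\label{Y}
Y(s)=H^{(m)}(s)+\sum_{j\ge1}\beta^jG^{(m)}(\lambda^{-j}s)
\end{equation}
satisfies $Y(\lambda s)=\beta Y(s)$. Therefore
\[
Y(s)=s^{-\alpha}\,\Pi(\log_\lambda s),\qquad \alpha=m-p\in(0,1),
\]
where $\Pi$ is a continuous real function of period $1$. We claim that $\Pi$ takes both signs when $b$ is large.

By Lemma \ref{psi}, $G$ is holomorphic and bounded by $1$ in the disk $|s|\le0.9L$. Cauchy's estimate gives $|G^{(m)}|\le m!\,(10/L)^m\le15^m$ on $[0,0.8L]$. With \eqref{gap} and $2b<2^m$, this yields
\begin{equation}\label{err}
|Y(s)-H^{(m)}(s)|\le5b\cdot15^m\le40^m,\qquad 0<s\le3L/2 .
\end{equation}
Also $0\le g\le\ln2$ on $(0,1)$. So $|H|\le1$ and $|H-G|\le1/b$ on $(0,\infty)$. By Lemma \ref{psi}, for each real $x$,
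\begin{equation}\label{prof}
H(L+x)\longrightarrow\Phi(x):=\ln\big(1+\exp(-2e^x)\big)\qquad(b\to\infty).
\end{equation}

Suppose that $\pm Y\ge0$, with a fixed choice of sign, along a sequence $b\to\infty$. Consider
\[
u(x)=\pm H(L+x)+\frac{40^mx^m}{m!},\qquad |x|\le\frac m{200}.
\]
This interval lies in $[-L/2,L/2]$, so $u^{(m)}\ge0$ by \eqref{err}. The added monomial is at most $(e/5)^m$ in modulus. Hence $|u|\le2$, and $u\to\pm\Phi$ by \eqref{prof}. By Lemma \ref{convex}, $\Phi$ extends to an entire function. Then $e^{\Phi(x)}=1+\exp(-2e^x)$ on all of $\C$. This is impossible, since the right side vanishes when $e^x=i\pi/2$. The claim is proved.

Now fix a large $b$ and let $s\downarrow0$. The sum in \eqref{Y} is bounded, so $H^{(m)}(s)=Y(s)+O(1)$. Since $\alpha<1$, the lower derivatives of $H$ are bounded. The map $s\mapsto t(s)$ is analytic at $0$, with $t'(0)\ne0$. By the chain rule,
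\[
F^{(m)}(t(s))=t'(0)^{-m}s^{-\alpha}\big(\Pi(\log_\lambda s)+o(1)\big).
\]
By Leibniz's rule, the same formula holds for $\F^{(m)}$, with the extra factor $-T_c/2$, where $T_c$ is the critical temperature. So both functions change sign infinitely often as $t\uparrow t_c$.

Finally, $(0,t_c)$ is the geodesic $B_{t_c}$, because $\Omega_0$ is symmetric about the real axis. Along it the quotient in \eqref{conj} has lower limit $-\infty$ and upper limit $\alpha$.
\end{proof}

Zeros of $F^{(m)}$ obstruct the limit for small $b$ too, along geodesics that are typical in the sense of category.

\begin{Proposition}\label{baire}
Let $b\ge2$ and $q^m>2b$. Then the zeros of $F^{(m)}|\Omega$ accumulate at every point of $\partial\Omega$. For a residual set of $\tau\in\partial\Omega$, the quotient in \eqref{lim} has lower limit $-\infty$ along $B_\tau$.
\end{Proposition}

\begin{proof}
Suppose there are no zeros in $\Omega$ near $\tau_0\in\partial\Omega$. For $\mu$-almost every $\tau$ we have $w_n(\tau)\to\infty$. If such a $\tau$ is close to $\tau_0$, Proposition \ref{key}(c) shows that $F^{(m)}(z)\to\infty$ as $z\to\tau$ in $\Omega\cap\Gamma_A(\tau)$, for every $A$.

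The tip of a Stolz angle lies within bounded hyperbolic distance of the radius. So, by \eqref{geom}, $\psi^{-1}$ maps it into such a cone. Thus the meromorphic function $1/(F^{(m)}\circ\psi^{-1})$ has angular limit $0$ on a set of positive measure. By Privalov's uniqueness theorem (see \cite{Po}) it vanishes identically, which is absurd.

Now consider the set of $\tau$ for which $B_\tau$ contains a point $t$ with $\delta(t)<1/j$ and $|F^{(m)}(t)|<\delta(t)^j$. For each large $j$ it is open, and by the first part it is dense. On the intersection of these sets the lower limit is $-\infty$, by \eqref{geom}.
\end{proof}

\section{Concluding remarks}

Formula \eqref{conj} is always true as an upper limit, true as a limit when the entropy is positive, and false as a limit in general. We do not determine all the ergodic measures of zero entropy for which the limit exists. By Lemma \ref{box}, it can fail only if, for infinitely many $n$, the arc $I_n(\tau)$ passes at exponentially small hyperbolic distance from a zero of $F^{(m)}$. At $t_c$ the real symmetry makes such a coincidence stable. We do not know whether it occurs for some non-atomic ergodic measure, or for some ergodic measure when $b=2$. Nor have we computed the least possible $b_0$ in Theorem \ref{counter}.

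The proof of Proposition \ref{key} uses only hyperbolicity, the functional equation and Lemma \ref{natural}. One may therefore hope to apply it to other hierarchical models, such as the hyperbolic Potts maps of \cite{Q}. The analogue of Lemma \ref{natural} has to be checked each time, since it does not follow from the representation of $F$ as a potential. For a polynomial, for example, the potential of the measure of maximal entropy is constant on every bounded Fatou component.

\end{document}
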